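\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\Tors}{\mathrm{Tors}\,}
\newcommand{\disc}{\mathrm{disc}\,}
\newcommand{\Qb}{\overline{\mathbb Q}}
\title{On the Torsion in the Homology of Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Betti numbers of a smooth projective variety are polynomially bounded in its degree, but the known bounds for the logarithm of the order of its homological torsion are doubly exponential in the dimension of the ambient space. We prove that, for a variety defined over $\Qb$, this logarithm is bounded by the Betti numbers of the linear sections, up to two logarithmic factors. The height of the equations enters only through the logarithm of the logarithmic height. The same bound holds for the determinants of the hard Lefschetz maps. In particular, for pluricanonical models of height polynomial in the degree, the logarithm of the torsion is almost linear in the volume.
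\end{abstract}

\section*{Introduction}

Let $X\subset\mathbb P^N$ be a smooth connected complex projective variety of dimension $n\geq 2$ and degree $d$, with hyperplane class $H$. Denote by $X_j$ a smooth $j$-dimensional linear section of $X$, so that $X_n=X$, and put
$$
r_j=b_j(X_j)-b_j(X),\qquad r(X)=r_1+\dots+r_{n-1}.
$$
Thus $r_j$ is the rank of the vanishing homology of $X_j$. One has $r(X)\leq (n-1)d^n$, and $r(X)=O_n(d)$ if the embedding is pluricanonical (see Lemma 2). We measure the torsion of $X$ by
$$
\tau_k(X)=\log|\Tors H_k(X,\mathbb Z)|,\qquad \tau(X)=\sum_k\tau_k(X).
$$
For $j\leq n$, let $\Delta_j(X)$ be the absolute value of the determinant of the hard Lefschetz map
$$
H^{n-j}:\ H^j(X,\mathbb Z)/\mathrm{Tors}\ \longrightarrow\ H^{2n-j}(X,\mathbb Z)/\mathrm{Tors}.
$$

The classical estimates for Betti numbers lead to the following problem.

\begin{prob}
Bound $\tau(X)$ effectively, by a quantity of the same order as the Betti numbers of $X$ and of its linear sections.
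\end{prob}

For negatively curved manifolds of dimension other than three, the analogous bound, linear in the volume, is a theorem of Bader, Gelander and Sauer \cite{BGS}. Much less is known for algebraic varieties. The group $\Tors H_1$, which is dual to the torsion of the N\'eron--Severi group, was shown to be computable in \cite{PTL}, and Kweon \cite{Kw} bounded its order explicitly. Kweon and Venkatesh \cite{KV} bounded the torsion in all degrees, as a step towards an effective form of Deligne's gcd theorem. In both works the bound for the logarithm of the order is doubly exponential in $N$. In fixed dimension one can also triangulate $X$ and apply Hadamard's inequality (see \cite{So}, \cite{ABFG}). This bounds $\tau(X)$ in terms of the number of simplices, and the general triangulation theorems produce far more than $r(X)$ of them.

Our basic estimate concerns a single pencil. Let $\{Y_t\}_{t\in\mathbb P^1}$ be a Lefschetz pencil of hyperplane sections of $X$ with $Y_\infty$ smooth, and let $S\subset\mathbb C$ be its set of critical values. If $m=\#S\geq 2$, put
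$$
L=1+\log\frac{\max_{p,q\in S}|p-q|}{\min_{p\neq q\in S}|p-q|}.
$$
Let $\Lambda\subset H_{n-1}(Y_t,\mathbb Z)/\mathrm{Tors}$ be the lattice generated by the vanishing cycles, with its intersection form. Throughout, $C$ denotes an absolute constant and $C_n$ a constant depending only on $n$. Both are effective and may change from line to line.

\begin{thm}
If $\Lambda$ has rank $r>0$, then $m\geq 2$ and
\begin{equation}\label{main}
\log|\disc\Lambda|\ \leq\ C\,n^2\,r\,\log(2m)\,\log(nL).
\end{equation}
\end{thm}

In (\ref{main}) the number of critical values enters only through its logarithm, and their mutual distances only through a double logarithm. For a variety over a number field, the product formula controls $L$ at one of the archimedean places, and this gives the following theorems.

We say that $X$ {\it has type} $(D,h)$, where $D\geq 2$, if $X$ is defined as a scheme by forms of degree at most $D$ with coefficients in $\Qb$, and the tuple of all these coefficients has absolute logarithmic Weil height at most $h$. For integer coefficients the last condition means that they are at most $e^h$ in absolute value.

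\begin{thm}
Let $X\subset\mathbb P^N$ have type $(D,h)$, and put $\lambda=N\log(ND)$. Then
\begin{equation}\label{arith}
\tau(X)+\sum_{j=1}^{n-1}\log\Delta_j(X)\ \leq\ C\,n^3\,r(X)\,\lambda\,\bigl(\lambda+\log(h+1)\bigr).
\end{equation}
\end{thm}

Every smooth variety can be projected isomorphically into $\mathbb P^{2n+1}$, and is then defined by forms of degree $d$.

\begin{thm}
Let $X\subset\mathbb P^{2n+1}$ have degree $d\geq 2$, sectional genus $g$ and type $(d,h)$. Then
$$
\tau(X)\ \leq\ C_n\,\frac{(2g-2+2d)^{n-1}}{d^{\,n-2}}\,\log d\,\log\bigl(d(h+1)\bigr)\ \leq\ C_n\,d^n\log d\,\log\bigl(d(h+1)\bigr).
$$
\end{thm}

\begin{thm}
If, in addition, $H$ is numerically equivalent to $\nu K_X$ with $\nu\geq 1$, then
$$
\tau(X)\ \leq\ C_n\,d\,\log d\,\log\bigl(d(h+1)\bigr),\qquad d=\nu^nK_X^n .
$$
\end{thm}

\begin{thm}
Let $X$ have type $(D,h)$, and let $B$ be the right hand side of $(\ref{arith})$. There is a prime $\ell\leq C(B+\log 2d)$ such that $H^*(X,\mathbb Z)$ has no $\ell$-torsion and the hard Lefschetz theorem holds for $H^*(X,\mathbb F_\ell)$.
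\end{thm}

Theorem 2 solves Problem 1, up to logarithmic factors, whenever the logarithmic height is polynomially bounded in the degree. For $n\geq3$ it is then sharp up to these factors (Proposition 3). It improves the doubly exponential bounds unless $\log(h+1)$ is itself doubly exponential in $N$. We have not been able to remove the height from (\ref{arith}), so the height-free form of Problem 1 is not settled here. On the other hand, the left hand side of (\ref{arith}) is constant in connected smooth families, so one may use the type of any member of such a family containing $X$.

The use of the Hodge norm together with integrality goes back to the finiteness theorems of Faltings and Deligne (see \cite{De}). The differential identities in 1.2 and the estimate of Lemma 4 are standard (see \cite{Sch}, \cite{SS}). That estimate treats every critical value as an obstacle, and by itself is too weak for (\ref{main}). We use instead that a negative power of the Hodge norm of a flat class is superharmonic, also across the critical values whose monodromy fixes the class. A halving argument, modelled on the centroid decomposition of a tree, then carries a short integral class in $O(\log m)$ steps to a critical value whose monodromy moves it. There the intersection numbers of its two determinations contradict the Hodge--Riemann inequality.

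Section 1 collects the facts we need on vanishing cycles, the Hodge norm and superharmonic functions. Theorem 1 is proved in section 2, and Theorems 2--5 are deduced from it in section 3. Section 4 gives an example and states the remaining question.

\section{Auxiliary results.}

{\bf 1.1.} Put $w=n-1$ and let $Y$ be a smooth member of the pencil. Denote by $Q$ the intersection form on the unimodular lattice $U=H_w(Y,\mathbb Z)/\mathrm{Tors}$. We use the following classical facts (\cite{La}, \cite[Chapters 2 and 3]{Vo}).

$(i)$ The map $H_k(Y,\mathbb Z)\to H_k(X,\mathbb Z)$ is bijective for $k<w$. For $k=w$ it is surjective, and its kernel is generated by $m$ vanishing cycles.

$(ii)$ The monodromy around a point of $S$ is $v\mapsto v\pm Q(v,\delta)\delta$, where $\delta$ is the corresponding vanishing cycle.

$(iii)$ The form $Q$ is non-degenerate on $V=\Lambda\otimes\mathbb R$. These spaces form a variation of Hodge structure of weight $w$ on $\mathbb P^1\setminus S$, with Hodge types $(p,w-p)$, $0\leq p\leq w$, polarized by $\pm Q$.

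In particular, $r\leq m$, and $V$ has no non-zero monodromy invariants. If $m\leq1$, the monodromy is trivial, so $r=0$. We put $\disc\Lambda=1$ when $r=0$.

\begin{lem}
$\ 2\tau_w(X)+\log\Delta_w(X)\leq 2\tau_{w-1}(X)+\log|\disc\Lambda|$, and $\Delta_w(X)\leq|\disc\Lambda|$.
\end{lem}
\pf Let $\Lambda'=U\cap V$. By $(i)$, we have $H_w(X,\mathbb Z)/\mathrm{Tors}=U/\Lambda'$. Moreover, $\Tors H_w(X,\mathbb Z)$ is an extension of $\Lambda'/\Lambda$ by a quotient of $\Tors H_w(Y,\mathbb Z)$. Poincar\'e duality on $Y$ and $(i)$ give $\tau_w(Y)=\tau_{w-1}(Y)=\tau_{w-1}(X)$. Hence
$$
\tau_w(X)\leq\tau_{w-1}(X)+\log[\Lambda':\Lambda].
$$
Restriction identifies $H^w(X,\mathbb Z)/\mathrm{Tors}$ with the dual of $U/\Lambda'$, which is $\Lambda^\perp\subset U$. So $\Delta_w(X)=|\disc\Lambda^\perp|$, and this equals $|\disc\Lambda'|$ because $U$ is unimodular. It remains to note that $|\disc\Lambda|=[\Lambda':\Lambda]^2\,|\disc\Lambda'|$. \hfill$\Box$

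\begin{lem}
Let $d\geq2$, let $g$ be the genus of $X_1$, and put $\beta=2g-2+2d$. Then $d\leq\beta\leq d(d-1)$, and $r_j\leq d\,(\beta/d)^j$ for $1\leq j\leq n-1$.
\end{lem}
\pf The first assertion follows from $0\leq 2g\leq(d-1)(d-2)$. Let $m_j$ be the number of singular members of a Lefschetz pencil on $X_j$, and write $b_i=b_i(X)$. Counting Euler characteristics along the pencil, we get
$$
m_j=(-1)^j\bigl(\chi(X_j)-2\chi(X_{j-1})+\chi(X_{j-2})\bigr)=r_j+2r_{j-1}+r_{j-2}+b_j-b_{j-2},
$$
where terms with negative index are zero. By the hard Lefschetz theorem $b_j\geq b_{j-2}$, so $r_j\leq m_j$.

The number $m_j$ is $c_j$ of the bundle of $1$-jets of $\mathcal O_{X_j}(1)$. This bundle is globally generated, and its first Chern class is the restriction of the nef class $M=K_X+(n+1)H$. Hence $m_j\leq M^jH^{n-j}$ by \cite[Corollary 2.6]{DPS}. By the Hodge index theorem, the sequence $M^jH^{n-j}$ is log-concave \cite[\S1.6]{Laz}. Its first two terms are $d$ and $\beta$. \hfill$\Box$

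\medskip\noindent
{\bf 1.2.} Let $\langle\ ,\ \rangle$ be the Hodge metric on $V\otimes\mathbb C$ and $\|\cdot\|$ its norm. The Weil operator is an isometry. Therefore
\begin{equation}\label{HR}
|Q(v,v')|\leq\|v\|\,\|v'\|,
\end{equation}
and $Q$ has determinant $\pm1$ in an orthonormal basis of $V$.

In a local coordinate $t$, the flat connection is $\nabla+A\,dt+A^*d\bar t$. Here $\nabla$ preserves the metric and the Hodge decomposition, and $A$ lowers $p$ by one. Flatness gives
$$
\nabla_{\bar t}A=0,\qquad [\nabla_t,\nabla_{\bar t}]=-[A,A^*].
$$
A flat section $v$ satisfies $\nabla_tv=-Av$ and $\nabla_{\bar t}v=-A^*v$. Thus, for $u=\|v\|^2$,
\begin{equation}\label{der}
\partial_tu=-2\langle Av,v\rangle,\qquad \partial_t\partial_{\bar t}u=2\bigl(\|Av\|^2+\|A^*v\|^2\bigr).
\end{equation}
For $v\neq0$ put
$$
F_v=\|v\|^{-2\alpha},\qquad \alpha=(w+2)^{-2}.
$$

\begin{lem}
The function $F_v$ is superharmonic.
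\end{lem}
\pf Write $v=v_0+\dots+v_w$ according to the Hodge decomposition. The number $|\langle Av_p,v_{p-1}\rangle|$ is at most $\|Av_p\|\,\|v_{p-1}\|$, and also at most $\|v_p\|\,\|A^*v_{p-1}\|$. Taking the geometric mean and applying the Cauchy--Schwarz inequality, we obtain
$$
|\langle Av,v\rangle|^2\leq\Bigl(\sum_{p=1}^w\|Av_p\|\,\|A^*v_{p-1}\|\Bigr)\Bigl(\sum_{p=1}^w\|v_p\|\,\|v_{p-1}\|\Bigr).
$$
The first factor is at most $\frac12(\|Av\|^2+\|A^*v\|^2)$. The adjacency matrix of a path with $w+1$ vertices has largest eigenvalue $2\cos\frac{\pi}{w+2}$. So the second factor is at most $u\cos\frac{\pi}{w+2}\leq(1-2\alpha)u$. By (\ref{der}), $|\partial_tu|^2\leq(1-2\alpha)\,u\,\partial_t\partial_{\bar t}u$. Hence
$$
\partial_t\partial_{\bar t}F_v=\alpha u^{-\alpha-2}\bigl((1+\alpha)|\partial_tu|^2-u\,\partial_t\partial_{\bar t}u\bigr)\leq0 .\eqno\Box
$$

We write $B(c,\rho)$ for the open disc with center $c$ and radius $\rho$.

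\begin{lem}
If $B(c,\rho)\cap S=\emptyset$ and $v\neq 0$ is flat on $B(c,\rho)$, then $F_v\geq\frac12F_v(c)$ on $B\bigl(c,\rho/(16w\sqrt r)\bigr)$.
\end{lem}
\pf Put $f=\mathrm{tr}\,AA^*$, and let $|\cdot|$ denote the Hilbert--Schmidt norm. Since $\nabla_{\bar t}\nabla_tA=[[A,A^*],A]$, we have $\partial_t\partial_{\bar t}f=|\nabla_tA|^2+|[A,A^*]|^2$. Therefore $\partial_t\partial_{\bar t}\log f\geq|[A,A^*]|^2/f$ where $f\neq0$.

Let $G$ act as multiplication by $p$ on the Hodge component of type $(p,w-p)$. Then $\mathrm{tr}\,(G[A,A^*])=-f$ and $|G|\leq w\sqrt r$. Hence $\partial_t\partial_{\bar t}\log f\geq f/(w^2r)$, and Ahlfors' lemma gives
$$
f(t)\leq\frac{2w^2r\rho^2}{(\rho^2-|t-c|^2)^2}.
$$
On $B(c,\rho/2)$ this is at most $4w^2r/\rho^2$. By (\ref{der}), the gradient of $\log u$ has length at most $4\sqrt f\leq8w\sqrt r/\rho$ there. So $|\log u-\log u(c)|\leq\frac12$ on the disc in the statement. \hfill$\Box$

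\medskip\noindent
{\bf 1.3.} The next three lemmas concern discs in the plane.

\begin{lem}
Let $B(z_0,\varrho)\subset\Omega$, where $\Omega$ is a disc of radius at most $R$. Let $F$ be positive and superharmonic on $\Omega$ minus a finite set, with $F\geq\varepsilon$ on $B(z_0,\varrho)$. Then
$$
F(z)\geq\frac{\varepsilon\,\varrho^2\,\mathrm{dist}(z,\partial\Omega)}{16R^3}.
$$
\end{lem}
\pf Being bounded below, $F$ extends to a superharmonic function on $\Omega$. We may assume that $\Omega$ is the unit disc and $R=1$. Put $\psi(z)=(z-z_0)/(1-\bar z_0z)$. The set $\{|\psi|\leq\varrho/2\}$ lies in $B(z_0,\varrho)$. Outside this set, the minimum principle gives $F\geq\varepsilon\log(1/|\psi|)/\log(2/\varrho)$. Hence $F\geq\frac12\varepsilon\varrho\,(1-|\psi|)$ on all of $\Omega$. Finally, since $1-|z_0|\geq\varrho$,
$$
1-|\psi(z)|\geq\frac{(1-|z_0|^2)(1-|z|^2)}{2|1-\bar z_0z|^2}\geq\frac{\varrho\,(1-|z|)}8 .\eqno\Box
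$$

Let $E\subset\mathbb C$ be closed and discrete, and let a local system on $\mathbb C\setminus E$ be given. By a {\it section over} an open set $W$ we mean a single-valued flat section on $W\setminus E$. If $W$ is convex, then $W\setminus E$ is connected, so a section over $W$ is determined by any one of its germs.

\begin{lem}
Let $\Omega_0$ and $\Omega_1$ be discs with $\overline\Omega_0\subset\Omega_1$, and let $v$ be a section over $\Omega_0$ which does not extend to $\Omega_1$. Then $v$ extends to a disc $\Omega$ with $\Omega_0\subset\Omega$ and $\overline\Omega\subset\Omega_1$, for which there is a point $z_*\in E\cap\partial\Omega$ with the following property: no section over a disc centered at $z_*$ agrees with $v$ on the intersection of this disc with $\Omega$.
\end{lem}
\pf Interpolating centers and radii linearly, we obtain discs $\Omega_x$, $0\leq x\leq1$, with $\overline\Omega_x\subset\Omega_{x'}$ for $x<x'$. There is a largest $x$ such that $v$ extends to $\Omega=\Omega_x$, and $x<1$.

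Suppose that $v$ extends to a small disc around every point of $\partial\Omega$. If two of these discs meet, then their intersection is convex and contains a point of the open chord joining their centers. So it meets $\Omega$, and the two extensions agree on it. Thus $v$ extends to a neighborhood of $\overline\Omega$, contrary to the choice of $x$. Hence a point $z_*\in\partial\Omega$ with the stated property exists, and it necessarily belongs to $E$. \hfill$\Box$

\begin{lem}
Every set $S'\subset\mathbb C$ of $k\geq1$ points contains a point $p$ such that, for each $q\in S'\setminus\{p\}$, the disc $B(q,|q-p|/4)$ contains at most $k/2$ points of $S'$.
\end{lem}
\pf Among the closed discs centered at points of $S'$ and containing more than $k/2$ points of $S'$, choose one of least radius, possibly zero. Let $p$ be its center. If the assertion failed for $q$, this radius would be at most $|q-p|/4$, and the two discs would have a common point. This is impossible. \hfill$\Box$

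\section{Proof of Theorem 1.}

{\bf 2.1.} Assume that $r>0$. Let
$$
\Lambda^*=\{\,v\in V\mid Q(v,\Lambda)\subset\mathbb Z\,\}.
$$
These lattices form a local system on $\mathbb C\setminus S$. Let $\vartheta$ be the diameter of $S$.

Call $(c,\rho,v)$ an {\it obstructed triple} if $0<\rho\leq\vartheta$ and $v$ is a section of $\Lambda^*$ over $B(c,\rho)$ which does not extend to $B(c,8\rho)$. The {\it size} of the triple is $k=\#(S\cap B(c,100\rho))$. Clearly $v\neq 0$ and $k\geq1$. Put $\Gamma=10^{11}L^3$.

\begin{prop}
If $(c,\rho,v)$ is an obstructed triple of size $k$, then
$$
\varepsilon:=\inf_{B(c,\rho)\setminus S}F_v\ \leq\ \Gamma^{\,1+\log_2k}.
$$
\end{prop}
\pf We use induction on $k$. We shall show that either $\varepsilon\leq\Gamma$, or there is an obstructed triple of size at most $k/2$ whose infimum is at least $\varepsilon/\Gamma$.

Rescale the coordinate so that $\rho=1$. As $\vartheta\geq 1$, distinct points of $S$ are then at distance greater than $e^{-L}$. Let $p$ be the point given by Lemma 7 for $S'=S\cap B(c,100)$. Put $R=L+21$, so that $22\leq R\leq22L$.

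\smallskip
{\it Step 1. Choice of a coordinate.} We define a locally biholomorphic map $\varphi:\mathbb C\to\mathbb C$ and discs $\Omega_0$, $\Omega_1$ such that $\overline\Omega_0\subset\Omega_1$ and $\varphi(\Omega_0)\subset B(c,1)$.

{\it Case I:} $|p-c|\geq10$. Take $\varphi=\mathrm{id}$, $\Omega_0=B(c,1)$ and $\Omega_1=B(c,8)$.

{\it Case II:} $|p-c|<10$. Take $\varphi(z)=p+e^z$. Choose $t_0$ with $|t_0-c|=\frac12$ and $\frac12\leq|t_0-p|\leq\frac{21}2$. Choose $z_0$ with $\varphi(z_0)=t_0$, and put $y_0=\mathrm{Im}\,z_0$. Take
$$
\Omega_0=B(z_0,\tfrac1{25}),\qquad \Omega_1=B(4-R+iy_0,\,R).
$$
Since $\frac{21}2(e^{1/25}-1)<\frac12$, we have $\varphi(\Omega_0)\subset B(c,1)$. Since $(R-1)^2+4\pi^2<R^2$, the disc $\Omega_1$ contains the rectangle
$$
\Pi=\{\,-L-1<\mathrm{Re}\,z<3,\ \ |\mathrm{Im}\,z-y_0|<2\pi\,\},
$$
and $\Pi$ contains $\overline\Omega_0$. Note also that $\mathrm{Re}\,z<4$ on $\Omega_1$.

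In both cases we pull back $\Lambda^*$, $v$ and $F_v$ by $\varphi$, keeping the same notation, and put $E=\varphi^{-1}(S)$. The disc $\Omega_0$ has radius at least $\frac1{25}$, and $\Omega_1$ has radius at most $R$. Suppose that $v$ extends to a disc $\Omega$ with $\Omega_0\subset\Omega\subset\Omega_1$. Then Lemmas 3 and 5 give
\begin{equation}\label{har}
F_v(z)\geq\frac{\varepsilon\,\mathrm{dist}(z,\partial\Omega)}{10^4R^3},\qquad z\in\Omega\setminus E.
\end{equation}

\smallskip
{\it Step 2. Suppose that $v$ extends to $\Omega_1$.} This can happen only in Case II. Put $z_-=-L+i(y_0-\pi)$ and $z_+=z_-+2\pi i$. The vectors $v_\pm=v(z_\pm)$ lie in the same fibre of $\Lambda^*$, over the point $\varphi(z_-)=\varphi(z_+)$. The circle $|t-p|=e^{-L}$ encloses no point of $S$ other than $p$. By $(ii)$,
$$
v_+=v_-\pm Q(v_-,\delta)\,\delta
$$
for some $\delta\in\Lambda$.

We claim that $v_+\neq v_-$. Otherwise $v(z+2\pi i)=v(z)$ on the connected set $(\Pi\cap(\Pi-2\pi i))\setminus E$. Then $v$ descends to a section over the annulus $e^{-L-1}<|t-p|<e^3$, and hence extends to a section over $B(p,e^3)$. This section agrees with the original one near $t_0$, and $B(p,e^3)\supset B(c,8)$. So the triple would not be obstructed.

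Consequently $Q(v_-,\delta)$ is a non-zero integer, and (\ref{HR}) gives
$$
1\leq Q(v_-,\delta)^2=|Q(v_-,\,v_+-v_-)|\leq\|v_-\|\,\|v_+\|+\|v_-\|^2 .
$$
So $\|v_+\|^2$ or $\|v_-\|^2$ is at least $\frac12$, and $F_v\leq2$ at one of the points $z_\pm$. These points are at distance less than $18$ from the center of $\Omega_1$, hence at distance greater than $4$ from its boundary. By (\ref{har}), $\varepsilon\leq10^4R^3\leq\Gamma$.

\smallskip
{\it Step 3. Suppose that $v$ does not extend to $\Omega_1$.} Let $\Omega$ and $z_*$ be given by Lemma 6, and put $q=\varphi(z_*)\in S$. In Case I we have $|q-c|<8$ and $|q-p|>2$. In Case II we have $0<|q-p|<e^4<55$ and $|q-c|<65$. In both cases $q\in S'\setminus\{p\}$.

Put $\eta=\frac1{200}$. Let $z_1$ be the point at distance $\eta$ from $z_*$ on the radius of $\Omega$ ending at $z_*$. Then $B(z_1,\eta)\subset\Omega$. Put
$$
c'=\varphi(z_1),\qquad \kappa=|\varphi'(z_1)|,\qquad \rho'=\kappa\eta/4 .
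$$
In Case I we have $\kappa=1$, and in Case II we have $\kappa\leq e^\eta|q-p|$. So in both cases
\begin{equation}\label{kap}
\kappa\leq1.01\,|q-p|,\qquad \kappa\leq56 .
\end{equation}
In particular $\rho'<1$. The map $\varphi$ is injective on $B(z_1,2\eta)$, and
\begin{equation}\label{dis}
B(c',0.9\,\kappa x)\subset\varphi(B(z_1,x))\subset B(c',1.1\,\kappa x),\qquad 0<x\leq2\eta .
\end{equation}
Thus $B(c',\rho')\subset\varphi(B(z_1,\eta/2))$, and $v$ defines a section $v'$ over $B(c',\rho')$. By (\ref{har}),
$$
\inf F_{v'}\geq\frac{\varepsilon\eta}{2\cdot10^4R^3}\geq\frac\varepsilon\Gamma .
$$

The triple $(c',\rho',v')$ is obstructed. Indeed, $\varphi(B(z_1,3\eta/2))\subset B(c',8\rho')$ by (\ref{dis}). An extension of $v'$ to $B(c',8\rho')$ would therefore give a section over $B(z_1,3\eta/2)$ that agrees with $v$ near $z_1$, and hence on the convex set $B(z_1,3\eta/2)\cap\Omega$. Since $z_*\in B(z_1,3\eta/2)$, this contradicts Lemma 6.

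Finally, $|c'-q|\leq1.1\,\kappa\eta$ by (\ref{dis}). Together with (\ref{kap}) this gives
$$
B(c',100\rho')\subset B(q,27\kappa\eta)\subset B(q,|q-p|/4)\cap B(c,100).
$$
By the choice of $p$, the new triple has size at most $k/2$. This completes the induction. \hfill$\Box$

\medskip\noindent
{\bf 2.2.} Fix $p_0\in S$ and put $c=p_0+3\vartheta$. Then $B(c,2\vartheta)\cap S=\emptyset$ and $S\subset B(c,8\vartheta)$.

\begin{prop}
Every non-zero vector $v$ in the fibre of $\Lambda^*$ over $c$ satisfies $\|v\|\geq1/R_0$, where
$$
\log R_0=C\,n^2\log(2m)\log(nL).
$$
\end{prop}
\pf Extend $v$ to a flat section on $B(c,2\vartheta)$. It does not extend to $B(c,8\vartheta)$, because $V$ has no non-zero invariants. So $(c,\vartheta,v)$ is an obstructed triple, of size $m$.

By Lemma 4, $F_v\geq\frac12F_v(c)$ on $B\bigl(c,\vartheta/(8w\sqrt r)\bigr)$. Applying Lemma 5 to the disc $B(c,2\vartheta)$, we get
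$$
F_v\geq\frac{F_v(c)}{2^{14}w^2r}\quad\mbox{on }B(c,\vartheta).
$$
By Proposition 1 and the inequality $r\leq m$,
$$
\|v\|^{-2\alpha}=F_v(c)\leq2^{14}w^2m\,(10^{11}L^3)^{1+\log_2m}.
$$
Since $1/\alpha=(n+1)^2$, the assertion follows on taking logarithms. \hfill$\Box$

\medskip\noindent
{\bf 2.3.} We compute covolumes in the Hodge metric at $c$. By Proposition 2, the open balls of radius $1/(2R_0)$ around the points of $\Lambda^*$ are disjoint. Each of them contains an open cube of side $1/(R_0\sqrt r)$. Therefore
$$
\mathrm{covol}(\Lambda^*)\geq(R_0\sqrt r)^{-r}.
$$
As $Q$ has determinant $\pm1$ in an orthonormal basis,
$$
|\disc\Lambda|=\mathrm{covol}(\Lambda)^2=\mathrm{covol}(\Lambda^*)^{-2}\leq(R_0^2\,r)^r .
$$
Since $r\leq m$, this gives (\ref{main}). Theorem 1 is proved.

\section{Varieties defined over number fields.}

{\bf 3.1.} We use two forms of B\'ezout's inequality. Let $W\subset\mathbb A^M$ be the zero set of any number of polynomials over $\Qb$ of degree at most $e$, where $e\geq2$. Suppose that the tuple of their coefficients has height at most $h'$.

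(B1) The degrees of the irreducible components of $W$ add up to at most $e^M$, and the degree does not increase under linear projections \cite{He}.

(B2) The coordinates of an isolated point of $W$ have height at most $e^{CM}(h'+1)$. This is a crude form of the arithmetic B\'ezout inequality \cite[\S2.2]{KPS}.

\begin{lem}
Let $X$ have type $(D,h)$, and let $1\leq j\leq n-1$ with $r_j>0$. There is an automorphism $\sigma$ of $\Qb$ such that a smooth $(j+1)$-dimensional linear section of $X^\sigma$ has a Lefschetz pencil, with smooth member at infinity, for which
$$
\log m\leq C\lambda,\qquad \log L\leq C\lambda+\log(h+1).
$$
\end{lem}
\pf Put $\mu=(ND)^{2N+1}$. Let $Z$ be $X$ or a smooth linear section of $X$ of positive dimension, defined over $\Qb$. In a standard affine chart, consider the pairs $(x,l)$ such that $x\in Z$ and the linear form $l$ vanishes on the embedded tangent space of $Z$ at $x$. They are defined by the equations of $Z$, by $l(x)=0$, and by the vanishing of the minors of order $N-\dim Z+1$ of the Jacobian matrix of these equations with respect to $x$. All these polynomials have degree at most $ND$. By (B1), the dual variety $Z^\vee$ has degree at most $\mu$, so it lies on a hypersurface of degree at most $\mu$.

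A non-zero polynomial of degree at most $e$ does not vanish at every point with coordinates in $\{0,1,\dots,e\}$. Hence we can cut out a smooth section $Z=X_{j+1}$ by successive linear forms with integer coefficients between $0$ and $\mu$.

Since $r_j>0$, a Lefschetz pencil on $Z$ has singular members. So $Z^\vee$ is a hypersurface. Let $\Phi$ be its reduced equation, of degree $m\leq\mu$. The polynomial
$$
\Phi(l)\cdot\mathrm{Disc}_t\,\Phi(l'-tl)
$$
in the pair $(l,l')$ is non-zero and has degree at most $2m^2$. Choose $l$ and $l'$ with integer coefficients between $0$ and $2\mu^2$ at which it does not vanish. The line $\{l'-tl\}$ meets $Z^\vee$ transversally at smooth points, and $l\notin Z^\vee$. It is therefore a Lefschetz pencil with smooth member at infinity \cite[Chapter 2]{Vo}. Let $t_1,\dots,t_m$ be its critical values.

Substitute $l'-tl$ for the linear form in the equations above. In each chart we get a system in the $N+1$ variables $(x,t)$, whose solutions are the finitely many singular points of the members of the pencil. Its equations have degree at most $ND+1$. Expanding the minors shows that their coefficients have height at most $N(h+C\lambda)$. By (B2), each $t_i$ has height at most some $h_1\geq1$ with
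$$
\log h_1\leq C\lambda+\log(h+1).
$$

For a non-zero algebraic number $a$, the average of $\bigl|\log|\sigma a|\bigr|$ over its conjugates is at most twice the height of $a$. The height of $t_i-t_{i'}$ is at most $2h_1+\log2$. Hence there is an automorphism $\sigma$ with
$$
\sum_{i<i'}\bigl|\log|\sigma t_i-\sigma t_{i'}|\bigr|\leq3m^2h_1 .
$$
The conjugate pencil on $Z^\sigma$ is a Lefschetz pencil with critical values $\sigma t_i$. For this pencil $L\leq1+6m^2h_1$. \hfill$\Box$

\medskip\noindent
{\bf 3.2.} {\it Proof of Theorem} 2. The numbers $r_j$, $\tau_j$ and $\Delta_j$ are determined by $\ell$-adic cohomology and the hyperplane class, for all $\ell$. By the comparison theorem they do not change when $X$ is replaced by a Galois conjugate. By the Lefschetz hyperplane theorem, the numbers $\tau_{j-1}$, $\tau_j$ and $\Delta_j$ are the same for $X$ and $X_{j+1}$, and the vanishing lattice of $X_j\subset X_{j+1}$ has rank $r_j$.

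Apply Lemma 1 and Theorem 1 to the pencil of Lemma 8, or Lemma 1 alone if $r_j=0$. For $1\leq j\leq n-1$ we obtain
$$
2\tau_j(X)\leq2\tau_{j-1}(X)+Pr_j,\qquad \log\Delta_j(X)\leq Pr_j,
$$
where $P=Cn^2\lambda(\lambda+\log(h+1))$. Since $\tau_0=0$, it follows that $2\tau_k(X)\leq P\,r(X)$ for $k\leq n-1$. By Poincar\'e duality $\tau_k=\tau_{2n-1-k}$, and $\tau_{2n}=0$. Hence
$$
\tau(X)+\sum_{j=1}^{n-1}\log\Delta_j(X)\leq(n-1)P\,r(X)+P\,r(X)=nP\,r(X).\eqno\Box
$$

\medskip\noindent
{\bf 3.3.} {\it Proof of Theorems} 3 {\it and} 4. Here $\lambda\leq C_n\log d$. By Lemma 2,
$$
r(X)\leq(n-1)\,d\,(\beta/d)^{n-1}\leq(n-1)d^n,
$$
and Theorem 3 follows from (\ref{arith}). If $H\equiv\nu K_X$ with $\nu\geq 1$, then
$$
\beta=(K_X+(n+1)H)\,H^{n-1}\leq(n+2)d,
$$
which gives Theorem 4. \hfill$\Box$

\medskip\noindent
{\bf 3.4.} {\it Proof of Theorem} 5. We have $\Delta_0(X)=d$ and $\Delta_n(X)=1$. By Theorem 2, the integer
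$$
|\Tors H_*(X,\mathbb Z)|\cdot\prod_{j=0}^n\Delta_j(X)
$$
is at most $de^B$. By Chebyshev's estimate, some prime $\ell\leq C(B+\log2d)$ does not divide it. For this prime $H^*(X,\mathbb F_\ell)=H^*(X,\mathbb Z)\otimes\mathbb F_\ell$, and all the hard Lefschetz maps are invertible modulo $\ell$. \hfill$\Box$

\section{On the sharpness of the estimate.}

{\bf 4.1.} The factor $r(X)$ in (\ref{arith}) cannot be replaced by a smaller power of $r(X)$.

\begin{prop}
For each $n\geq3$ there are constants $N$, $h$ and smooth $n$-dimensional varieties $X^{(k)}\subset\mathbb P^N$, $k\geq1$, of type $(O(k),h)$, such that
$$
r(X^{(k)})=O(k),\qquad \tau(X^{(k)})\geq2k\log2 .
$$
For these varieties, Theorem 2 gives $\tau(X^{(k)})=O(k\log^2k)$ as $k\to\infty$.
\end{prop}
\pf Fix an embedded Enriques surface $T$ defined over $\Qb$. Let $Z_k\subset\mathbb P^1\times\mathbb P^1$ be the curve
$$
y_0^2\,(x_0^{k+1}-x_1^{k+1})=y_1^2\,(x_0^{k+1}+x_1^{k+1}).
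$$
It is smooth of genus $k$. Let $X^{(k)}=T\times Z_k\times\mathbb P^{n-3}$, in the Segre embedding of $T\times\mathbb P^1\times\mathbb P^1\times\mathbb P^{n-3}$.

The variety $X^{(k)}$ is defined by the fixed equations of this ambient product, together with the equation of $Z_k$ multiplied by suitable monomials. So it has type $(O(k),h)$ with $h$ independent of $k$. Its degree $d$ is a constant multiple of $k+3$, and $\beta=O(k)$. By Lemma 2, $r(X^{(k)})=O(k)$. By the K\"unneth formula, $H_2(X^{(k)},\mathbb Z)$ contains
$$
H_1(T,\mathbb Z)\otimes H_1(Z_k,\mathbb Z)\simeq(\mathbb Z/2)^{2k}.\eqno\Box
$$

\medskip\noindent
{\bf 4.2.} The height enters our argument only through Proposition 2, which bounds each vector of $\Lambda^*$ separately. When $X$ approaches a degenerate variety, some integral classes may become arbitrarily short, so that proposition cannot be made independent of $L$. The discriminant, however, does not change, because other classes become long. Our method does not detect this compensation.

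\medskip\noindent
{\bf Question}. {\it Does the inequality $\tau(X)\leq C_n\,r(X)\,(\log 2d)^{C_n}$ hold for every smooth complex projective variety $X$ of dimension $n$ and degree $d$?}

\end{document}
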